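# The Exact Range of the Toric Residue Isomorphism Theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

Given $n+1$ polynomials of ample degrees with no common zero on an $n$-dimensional toric variety, a single residue decides whether a polynomial of critical degree lies in the ideal they generate. This is the Residue Isomorphism Theorem of Cattani, Cox and Dickenstein [CCD]. In this paper we allow arbitrary degrees on an arbitrary complete toric variety, and we give a necessary and sufficient condition for the theorem to hold for a system of polynomials together with its powers. As an application, we classify the projective or simplicial toric varieties on which Conjecture 3.12 of [CCD] is true.

We begin with notation. Let $X$ be a complete toric variety of dimension $n\ge1$ over $\mathbf C$, with fan $\Sigma$ in $N_{\mathbf R}$, dual lattice $M$ and ray generators $\eta_1,\dots,\eta_s$. Its homogeneous coordinate ring $S=\mathbf C[x_1,\dots,x_s]$ is graded by $A=A_{n-1}(X)$, and $\beta=\sum_j\deg x_j$. The irrelevant ideal $B$ is generated by the monomials $\prod_{\eta_j\notin\sigma}x_j$, $\sigma\in\Sigma$.

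A *system* is a sequence $F=(F_0,\dots,F_n)$ of nonzero polynomials $F_i\in S_{\alpha_i}$ with no common zero on $X$. This means that their common zeros in $\mathbf C^s$ lie in $V(B)$. The critical degree is $\rho=\sum_i\alpha_i-\beta$. The toric residue ([C], [CCD])
$$\mathrm{Res}_F:(S/\langle F\rangle)_\rho\longrightarrow\mathbf C$$
sends $H$ to the trace of the Čech class of $H\Omega/(F_0\cdots F_n)$ in $H^n(X,\widehat\Omega^n_X)$, where $\Omega$ is the Euler form.

For $k\in\mathbf R^{n+1}$ put $\alpha(k)=\sum_ik_i\alpha_i$. We write $k>0$ when all the $k_i$ are positive integers. Then $F^k=(F_0^{k_0},\dots,F_n^{k_n})$ is a system of critical degree $\rho(k)=\alpha(k)-\beta$, and we set
$$h_F(k)=\dim\,(S/\langle F^k\rangle)_{\rho(k)}.$$
The polytope of $\gamma\in A_{\mathbf R}$ is $P_\gamma=\{a\in\mathbf R^s_{\ge0}:\deg a=\gamma\}$. For $J\subset\{0,\dots,n\}$, let $\alpha_J=\sum_{i\in J}\alpha_i$ and $P_J=P_{\alpha_J}$. In general $P_J$ is larger than the Minkowski sum of the $P_{\alpha_i}$, $i\in J$. We write $\mathbf 1$ for a vector of ones and $\mathbf 1_T$ for the indicator vector of a set $T$.

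Theorem 0.3 of [CCD] states that if $X$ is simplicial and the $\alpha_i$ are ample, then (i) $\mathrm{Res}_F$ is an isomorphism, and (ii) $x_jS_\rho\subset\langle F\rangle$ for all $j$. Later work treats nef Cartier degrees. When $\dim P_J\ge\min(|J|,n)$ for all $J$, Cox and Dickenstein [CD] bounded $\dim(S/\langle F\rangle)_\rho$, and Khetan and Soprounov [KS] proved that $\mathrm{Res}_F\neq0$. In particular, (i) holds for big and nef Cartier degrees on any complete $X$. See [DD] for recent applications.

Our substitute for nefness is the following. A point $z\in\mathbf C^s$ is *$\gamma$-semistable* if $\gamma$ lies in the cone of $A_{\mathbf R}$ spanned by the $\deg x_j$ with $z_j\ne0$. A *hidden zero* of $F$ is a common zero $z\in\mathbf C^s$ which is $\alpha(k)$-semistable for some $k>0$. Such a zero is invisible on $X$, but it appears on the GIT quotient of $\mathbf C^s$ defined by $\alpha(k)$. In algebraic terms, $F$ has no hidden zeros exactly when $S_{\alpha(k)}\subset\sqrt{\langle F\rangle}$ for all $k>0$. Here is our main result.

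**Theorem 0.1.** *For a system $F$ on a complete toric variety $X$, the following are equivalent:*

*(a) $\mathrm{Res}_{F^k}$ is an isomorphism for every $k>0$.*

*(b) $\mathrm{Res}_F$ is an isomorphism, and $S_{\rho+\alpha(l)}\subset\langle F\rangle$ for every nonzero $l\in\mathbf Z^{n+1}_{\ge0}$.*

*(c) $\mathrm{Res}_F\ne0$ and the function $h_F$ is bounded.*

*(d) $F$ has no hidden zeros, and $\dim P_J\ge\min(|J|+1,n)$ for every nonempty $J$.*

Systems of nef degrees have no hidden zeros (Lemma 2.5), so the theorem contains the ample case and the big and nef case. Those two hypotheses are preserved under taking powers, and (d) is the weakest hypothesis with this property that implies (i). It can hold on a variety with no nontrivial line bundles at all (Examples 6.1).

We deduce the necessity of (d) from the exact order of growth of the codimension.

**Theorem 0.2.** *Assume $\mathrm{Res}_F\neq0$. Let $d=n$ if $F$ has a hidden zero, and otherwise let $d=\max\{|J|:\dim P_J=|J|<n\}$, where $J=\emptyset$ is allowed. Then there are constants $c_1,c_2>0$ such that for all $q\ge1$,*
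$$c_1q^d\le\max_{\mathbf 1\le k\le q\mathbf 1}h_F(k)\le c_2q^d.$$

The proofs occupy §§1–3. As in [CD] and [KS], we use the spectral sequence of a Koszul complex. The new ingredient is a vanishing theorem on the union of the semistable loci of all the $\alpha(k)$. The quotient of this union is usually not separated, but the $\alpha_i$ behave on it as if they were nef.

In §4 we find the exact range of a strong form of (ii). The condition obviously holds for ample degrees.

**Theorem 0.3.** *Let $F$ satisfy the conditions of Theorem 0.1, and fix a variable $x_j$. Then $S_{\rho(k)+\deg x_j}\subset\langle F^k\rangle$ for every $k>0$ if and only if, for every nonempty $J$, the face $P_J\cap\{a_j=0\}$ is nonempty of dimension at least $\min(|J|,n-1)$.*

Conjecture 3.12 of [CCD] asserts that $\dim(S/\langle F\rangle)_\rho=1$ whenever $X$ is simplicial and all the $F_i$ lie in $B$. Remark 3.16 of that paper asks about non-simplicial $X$. Call a polytope *series-parallel* if, up to affine isomorphism, it is obtained from points by repeatedly taking products and joins. In §5 we prove the following.

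**Theorem 0.4.** *(i) Let $X$ be projective, and let $P$ be the polytope of an ample class. If $P$ is series-parallel, then for every system $F$ in $B$, $\mathrm{Res}_F$ is an isomorphism and $x_jS_\rho\subset\langle F\rangle$ for all $j$. Otherwise, $\dim(S/\langle F\rangle)_\rho$ is unbounded as $F$ ranges over the systems in $B$.*

*(ii) Let $X$ be complete and simplicial, and let $F$ be a system in $B$. If all the $\alpha_i$ are nef, then $X$ is projective and $h_F\equiv1$. Otherwise $h_F$ is unbounded.*

*In particular, if a simplicial $X$ carries a system in $B$, then the conjecture holds on $X$ if and only if $X$ is projective and $P$ is affinely isomorphic to a product of simplices.*

Theorem 0.1 does not say when the single map $\mathrm{Res}_F$ is an isomorphism. Our last result, proved in §6, shows that this cannot be decided from the degrees and the common zeros in $\mathbf C^s$.

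**Theorem 0.5.** *Let $1\le p<n$, let $g_1,\dots,g_n\in\mathbf C[u_0,\dots,u_p]$ be forms of positive degrees $d_i$ with no common zero in $\mathbf P^p$, and let $0\le e<\sum_id_i-p$. Then there are a smooth projective toric $n$-fold $X$ and a system $F$ with $\sqrt{\langle F\rangle}=B$ such that*
$$\ker\mathrm{Res}_F\simeq(\mathbf C[u_0,\dots,u_p]/\langle g_1,\dots,g_n\rangle)_e.$$
*The variety $X$ and the degrees of the $F_i$ depend only on $p$, $e$ and the $d_i$.*

## §1. A Vanishing Theorem for Convex Sets of Degrees

In this section we compute local cohomology supported on the points that are unstable for every class in a convex set. We will need the result for $S/\langle x_j\rangle$ as well as for $S$. So let $R=\mathbf C[x_j:j\in E]$ for a subset $E\subset\{1,\dots,s\}$, and put $\beta_R=\sum_{j\in E}\deg x_j$. Let $L$ be the kernel of $\deg:\mathbf R^E\to A_{\mathbf R}$, and let $\nu=\dim L$. For $R=S$ we have $L=\{(\langle m,\eta_j\rangle)_j:m\in M_{\mathbf R}\}$ and $\nu=n$. For $R=S/\langle x_j\rangle$ we have $\nu=n-1$.

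When working with $R$, we form the polytopes $P_\gamma$ in $\mathbf R^E$. Call $\gamma$ *effective* for $R$ if $P_\gamma\ne\emptyset$. In this case let $W_\gamma\subset E$ be the set of coordinates which vanish identically on $P_\gamma$, and call $\gamma$ *big* for $R$ if $W_\gamma=\emptyset$. The relative interior of $P_\gamma$ consists of its points whose coordinates outside $W_\gamma$ are positive, and
$$\dim P_\gamma=\dim\{v\in L:v_j=0\text{ for }j\in W_\gamma\}.\tag{1.1}$$
Thus $\gamma$ is big for $S$ exactly when $\dim P_\gamma=n$. For effective classes we have $W_{t\gamma}=W_\gamma$ when $t>0$, and $W_{\gamma+\gamma'}\subset W_\gamma\cap W_{\gamma'}$. Hence, if the $\alpha_i$ are effective and $l\ge0$, then $W_{\alpha(l)}$ and $\dim P_{\alpha(l)}$ depend only on the support of $l$. For $W\subset E$, let $R^W=\mathbf C[x_j:j\in E-W]\subset R$, and let $\beta^W$ be the sum of the degrees of its variables.

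We recall a formula of Mustață [M, Corollary 2.2]. A nonzero squarefree monomial ideal $\mathfrak b\subset R$ corresponds to the simplicial complex $\mathcal D=\{T\subset E:\prod_{j\notin T}x_j\in\mathfrak b\}$. Given $b\in\mathbf Z^E$, put $W=\{j:b_j<0\}$. Then $H^t_{\mathfrak b}(R)_b=0$ if $W=\emptyset$, and otherwise
$$H^t_{\mathfrak b}(R)_b\simeq\widetilde H^{t-2}(\mathcal D|_W;\mathbf C).\tag{1.2}$$
Here $\mathcal D|_W$ is the full subcomplex on $W$, and the empty space is a sphere of dimension $-1$. Multiplication by a variable corresponds to restriction to a subcomplex. So does the natural map $H^t_{\mathfrak b}\to H^t_{\mathfrak b'}$ for $\mathfrak b'\subset\mathfrak b$, as one sees by taking all squarefree monomials in each ideal as its generators.

Call $C\subset A_{\mathbf R}$ *admissible* for $R$ if it is nonempty, convex, open in its affine hull, and consists of big classes. Let $\mathcal D_C$ consist of the $T\subset E$ such that some point of some $P_\chi$, $\chi\in C$, vanishes on $T$. Let $\mathfrak b_C$ be the corresponding ideal. The complement of $V(\mathfrak b_C)$ is the set of points which are $\chi$-semistable for some $\chi\in C$.

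**Theorem 1.3.** *Let $C$ be admissible, and let $\gamma\in A$ have image in the closure $\overline C$.*

*(i) If $\gamma$ is big, then $H^t_{\mathfrak b_C}(R)_{\gamma-\beta_R}=0$ for all $t$.*

*(ii) If $W=W_\gamma\ne\emptyset$, then $H^t_{\mathfrak b_C}(R)_{\gamma-\beta_R}=0$ unless $t=\nu+1-\dim P_\gamma$, in which case it is isomorphic to $(R^W)_{\gamma-\beta^W}$. For classes with the same $W$, these isomorphisms commute with multiplication by elements of $R^W$.*

*(iii) If $C'\subset C$ is admissible and $\gamma\in\overline{C'}$, then $H^t_{\mathfrak b_C}(R)\to H^t_{\mathfrak b_{C'}}(R)$ is an isomorphism in degree $\gamma-\beta_R$.*

**Proof.** The class $\gamma$ is effective, since the effective cone is closed. Also, $(1-\tau)\chi+\tau\gamma\in C$ whenever $\chi\in C$ and $0\le\tau<1$.

The multidegrees of degree $\gamma-\beta_R$ are the $a-\mathbf 1$ with $a\in\mathbf Z^E$ of degree $\gamma$. By (1.2), we must compute the cohomology of $\mathcal D_C|_W$ for $W=\{j:a_j\le0\}\neq\emptyset$. We do so for every real $a$ of degree $\gamma$. Put
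$$Q=\{y\in\mathbf R^E_{\ge0}:\deg y\in C\},\qquad Q_W=\bigcup_{j\in W}\big(Q\cap\{y_j=0\}\big).$$
The sets in this union are convex and closed in $Q_W$, and their nerve is $\mathcal D_C|_W$. By the nerve theorem for finite closed covers [G, II.5.2], $Q_W$ and $\mathcal D_C|_W$ have naturally isomorphic cohomology.

Suppose first that $a$ is not in the relative interior of $P_\gamma$. If $a\in P_\gamma$, replace $a$ by $a+\epsilon(a-a')$, where $a'$ is a relative interior point and $\epsilon>0$ is small. This does not change $W$. So we may assume that $W^-=\{j:a_j<0\}$ is nonempty. The function
$$\tau(y)=\min_{j\in W^-}\frac{y_j}{y_j-a_j}\in[0,1)$$
is continuous on $Q$, and $(1-\tau)y+\tau a\in Q$ for $0\le\tau\le\tau(y)$. Moving $y$ along this segment gives a strong deformation retraction of $Q$ onto $Q_{W^-}$. It preserves the equation $y_j=0$ when $a_j=0$, so it also retracts $Q_W$ onto $Q_{W^-}$. Hence $Q_W$ is homotopy equivalent to the convex set $Q$, and $a$ contributes nothing. This proves (i), since for big $\gamma$ a relative interior point has $W=\emptyset$.

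Now suppose that $a$ is in the relative interior, so that $W=W_\gamma$. Let $\pi:\mathbf R^E\to\mathbf R^W$ be the projection and let $L'=\pi(L)$. By (1.1), $\dim L'=\nu-\dim P_\gamma$. If $v\in L$ and $\pi(v)\ge0$, then $a+\epsilon v\in P_\gamma$ for small $\epsilon>0$, and so $\pi(v)=0$. Thus $L'\cap\mathbf R^W_{\ge0}=0$. Consider the convex set
$$Q'=\{(\deg y,\pi(y)):y\in\mathbf R^E,\ \deg y\in C,\ \pi(y)\ge0\}\subset C\times\mathbf R^W,$$
and let $Q'_W$ be the union of its subsets $\{y_j=0\}$, $j\in W$. For $y$ as in this definition and small $\epsilon>0$, the point $(1-\epsilon)a+\epsilon y$ lies in $Q$ and has the same zero coordinates in $W$ as $y$. So the nerve of this cover of $Q'_W$ is again $\mathcal D_C|_W$.

Since $C$ consists of big classes, a partition of unity gives a continuous map $y^0:C\to\mathbf R^E_{>0}$ with $\deg y^0(\chi)=\chi$. The fiber of $Q'$ over $\chi$ is the bounded polyhedron $(\pi y^0(\chi)+L')\cap\mathbf R^W_{\ge0}$, and the fiber of $Q'_W$ is its relative boundary. Radial projection from $\pi y^0(\chi)$ therefore identifies $Q'_W$ with the product of $C$ and the unit sphere of $L'$. Hence $\mathcal D_C|_W$ has the cohomology of a sphere of dimension $\nu-\dim P_\gamma-1$, and restriction to $C'$ is an isomorphism. This proves (iii) and the vanishing in (ii).

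Finally, let $t=\nu+1-\dim P_\gamma$, and let $\zeta$ span the line $H^t_{\mathfrak b_C}(R)_{-\mathbf 1_W}$. The multidegrees which contribute are the $b-\mathbf 1_W$ with $x^b\in(R^W)_{\gamma-\beta^W}$, and $x^b\zeta\ne0$ by (1.2). Thus $G\mapsto G\zeta$ is the isomorphism in (ii). $\diamond$

When $C$ is the ample cone and $\gamma$ is Cartier, one recovers the vanishing theorem of Batyrev and Borisov [BB, Theorem 2.5] in the form used in [CD]. The retraction above adapts the classical argument on the visible part of a polytope. The idea of treating several GIT quotients at once also underlies the Cox category of [B+].

We next compare these groups with the cohomology of $X$. Take $R=S$. The set of all big classes is admissible, and we denote its complex and ideal by $\mathcal D^*$ and $\mathfrak b^*$. For a big class $\chi$, we write $\mathfrak b_\chi$ for the ideal of the ray $\mathbf R_{>0}\chi$. Let $\mathcal D_\Sigma$ be the complex of $B$. It consists of the sets of rays contained in a cone of $\Sigma$.

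**Lemma 1.4.** *A set $T$ lies in $\mathcal D^*$ if and only if some $m\in M$ is positive on all $\eta_j$, $j\in T$. Hence $B\subset\mathfrak b^*$, and $j\mapsto\eta_j$ extends linearly to a map $\phi:|\mathcal D^*|\to N_{\mathbf R}-\{0\}$. The pullback $\xi$ of a generator of $\widetilde H^{n-1}(N_{\mathbf R}-\{0\})$ spans $H^{n+1}_{\mathfrak b^*}(S)_{-\beta}$, and its image in $H^{n+1}_B(S)_{-\beta}$ is nonzero.*

**Proof.** If $y,y'\in P_\chi$, where $y$ vanishes on $T$ and $y'$ is strictly positive, then $y'-y\in L$ is positive on $T$. This gives a real $m$, which may be taken integral after perturbing and scaling. Conversely, given $m$, the vector $\mathbf 1-\mathbf 1_T+\epsilon(\langle m,\eta_j\rangle)_j$ is strictly positive, so $\mathbf 1-\mathbf 1_T$ has big degree.

Because $\Sigma$ is a complete fan, $\phi$ maps $|\mathcal D_\Sigma|$ onto the sphere of directions in $N_{\mathbf R}$. The fiber over a direction in the relative interior of a cone $\sigma$ is a convex subset of the simplex on the rays of $\sigma$. By the Vietoris–Begle theorem, $\xi$ restricts to a nonzero class on $\mathcal D_\Sigma$. Now use (1.2) with $b=-\mathbf 1$, and note that $H^{n+1}_{\mathfrak b^*}(S)_{-\beta}$ is a line by Theorem 1.3 with $\gamma=0$. $\diamond$

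## §2. The Residue as an Edge Map

This section proves that (d) implies (a) in Theorem 0.1. From now on, put
$$C=\{\alpha(k):k\in\mathbf R^{n+1}_{>0}\}.$$
This set is admissible for $R$ when the $\alpha_i$ are effective and $\alpha(\mathbf 1)$ is big. Its closure contains every $\alpha_J$. The $k$ for which a given point is $\alpha(k)$-semistable form a rational polyhedral cone. Hence the hidden zeros of $F$ are exactly its common zeros outside $V(\mathfrak b_C)$.

For $J\subset\{0,\dots,n\}$, let $F_J=(F_i)_{i\in J}$. Let $K(F_J;R)$ be the Koszul cochain complex, with terms $K^p=\bigoplus_{J'\subset J,\,|J'|=p}R(\alpha_{J'})$ and cohomology $H^t(F_J;R)$. Thus
$$H^{n+1}(F;S)_{\gamma-\beta}=(S/\langle F\rangle)_{\rho+\gamma}.$$
Regard $R$ as a quotient of $S$, and choose a resolution $\mathcal I$ of $R$ by graded injective $S$-modules. For a homogeneous ideal $\mathfrak a\subset S$, let $K_{\mathfrak a}(F_J;R)$ be the total complex of $K(F_J;\Gamma_{\mathfrak a}\mathcal I)$. Forgetting supports and projecting to Koszul degree zero give maps
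$$H^t(F_J;R)\ \xleftarrow{\ \iota\ }\ H^t(K_{\mathfrak a}(F_J;R))\ \xrightarrow{\ \varepsilon\ }\ H^t_{\mathfrak a}(R).\tag{2.1}$$
They are compatible with enlarging $V(\mathfrak a)$, with the projections from $F$ to $F_J$, and with connecting homomorphisms. Moreover, $\varepsilon$ is the edge map of a spectral sequence, which for the whole system reads
$$E_1^{p,t}=\bigoplus_{|J|=p}H^t_{\mathfrak a}(R)(\alpha_J)\ \Longrightarrow\ H^{p+t}(K_{\mathfrak a}(F;R)).\tag{2.2}$$

If the common zeros of $F_J$ in $\mathrm{Spec}\,R$ lie in $V(\mathfrak a)$, then its Koszul cohomology is $\mathfrak a$-torsion, and so $\iota$ is an isomorphism. When this holds for $F$, we define
$$\mathrm{res}_{\mathfrak a}=\varepsilon\iota^{-1}:H^t(F;R)\to H^t_{\mathfrak a}(R).$$
Part (i) of the next lemma is a form of an observation in [KS, §3].

**Lemma 2.3.** *(i) On $(S/\langle F\rangle)_\rho$, the maps $\mathrm{res}_B$ and $\mathrm{Res}_F$ have the same kernel.*

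*(ii) If $\alpha(\mathbf 1)$ is big and $F$ has no hidden zeros, then $\mathrm{res}_{\mathfrak b_\chi}$ also has this kernel, for every $\chi\in C$.*

**Proof.** The Koszul complex maps naturally to the Čech complex on $F_0,\dots,F_n$, by the identity in degree $0$ and by $H\mapsto H/(F_0\cdots F_n)$ in degree $n+1$. On $\Gamma_{\langle F\rangle}\mathcal I$ the Čech complex is concentrated in degree $0$, so there this map is the projection defining $\varepsilon$. It follows that $\mathrm{res}_{\langle F\rangle}(H)=\pm[H/(F_0\cdots F_n)]$. Its image $\mathrm{res}_B(H)$ in
$$H^{n+1}_B(S)_{-\beta}\simeq H^n(X,\widehat\Omega^n_X)$$
is then $\pm[H\Omega/(F_0\cdots F_n)]$. Since the trace is an isomorphism, (i) follows.

For (ii), Theorem 1.3 (iii) and (2.2) show that $K_{\mathfrak b^*}(F;S)\to K_{\mathfrak b_C}(F;S)$ is a quasi-isomorphism in degree $-\beta$. The map $\iota$ is an isomorphism for $\mathfrak b_C$, and hence also for $\mathfrak b^*$ in this degree. We obtain a map
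$$\varepsilon\iota^{-1}:(S/\langle F\rangle)_\rho\to H^{n+1}_{\mathfrak b^*}(S)_{-\beta}.$$
Both $\mathrm{res}_B$ and $\mathrm{res}_{\mathfrak b_\chi}$ are this map followed by an injection, by Lemma 1.4 and Theorem 1.3 (iii) respectively. $\diamond$

Let $l^*(P_J)$ denote the number of monomials of degree $\alpha_J$ whose exponent lies in the relative interior of $P_J$. The following result extends the nonvanishing in [KS, Theorem 3.2] and the upper bound in [CD, Theorem 2.2] beyond nef degrees.

**Proposition 2.4.** *If $\dim P_J\ge\min(|J|,n)$ for all $J$, then $\mathrm{Res}_F\ne0$. If in addition $F$ has no hidden zeros, then*
$$\dim(S/\langle F\rangle)_\rho\le1+\sum_{0<|J|=\dim P_J<n}l^*(P_J).$$

**Proof.** Consider (2.2) for $S$ in degree $-\beta$, with $\mathfrak a=\mathfrak b^*$ or $\mathfrak a=\mathfrak b_C$. By Theorem 1.3, a set $J$ contributes only if $\dim P_J<n$. It then contributes a space of dimension $l^*(P_J)$, in total degree
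$$n+1+|J|-\dim P_J\le n+1.$$
So no nonzero differential leaves position $(0,n+1)$. For $\mathfrak a=\mathfrak b^*$, this gives a class $u$ with $\varepsilon(u)=\xi$. Then $\mathrm{res}_B(\iota u)$ is the image of $\xi$, which is nonzero by Lemma 1.4. Hence $\mathrm{Res}_F\neq0$.

If there are no hidden zeros, the spectral sequence for $\mathfrak b_C$ converges to $H^*(F;S)_{-\beta}$. Its terms of total degree $n+1$ give the bound. $\diamond$

Condition (d) of Theorem 0.1 passes from $F$ to $F^k$, and it makes the above sum empty. Thus (d) implies (a). We now check that (d) includes the known cases.

**Lemma 2.5.** *If the $\alpha_i$ are nef $\mathbf Q$-Cartier classes, then $F$ has no hidden zeros.*

**Proof.** Let $z$ be an $\alpha(k)$-semistable common zero with $k>0$. Let $T$ be the set of its vanishing coordinates, and put $w=\mathbf 1_T$. Write $\sum_jw_j\eta_j=\sum_jw'_j\eta_j$, where $w'\ge0$ is supported on the rays of a maximal cone $\sigma$. Then $w-w'$ is orthogonal to $L$, so it defines a linear form $\lambda$ on $A_{\mathbf R}$.

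Since $\alpha_i$ is nef, some point of $P_{\alpha_i}$ vanishes on the rays of $\sigma$. Hence $\lambda(\alpha_i)\ge0$. Since some point of $P_{\alpha(k)}$ vanishes on $T$, we have $\lambda(\alpha(k))\le0$. Therefore $\lambda(\alpha_i)=0$ for all $i$.

Let $\tilde z$ be $z$ with its zero coordinates replaced by $1$. Then $F_i(\tau^{w}\tilde z)=F_i(\tau^{w'}\tilde z)$ for real $\tau>0$. As $\tau\to0$, the point $\tau^w\tilde z$ tends to $z$, while $\tau^{w'}\tilde z$ tends to a point outside $V(B)$. The latter is a common zero of $F$ on $X$, a contradiction. $\diamond$

**Remarks 2.6.** (i) Condition (d) involves only the polynomials and the rays of $\Sigma$. It does not involve the cones of higher dimension.

(ii) Suppose that the inequalities in (d) hold, but allow hidden zeros. The above proof shows that in degree $-\beta$, the complex $K_{\mathfrak b_C}(F;S)$ has $H^{n+2}=0$, and that its $H^{n+1}$ is a line mapping to a complement of $\ker\mathrm{Res}_F$. The long exact sequence of local cohomology then gives
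$$\ker\mathrm{Res}_F\simeq\mathbb H^{n+1}\big(\mathbf C^s-V(\mathfrak b_C),K(F;\mathcal O)\big)_{-\beta}.$$
The cohomology sheaves of this complex are supported on the hidden zeros.

## §3. Growth of the Codimension and the Isomorphism Criterion

To prove the converse we need lower bounds for the codimension. They all come from the following count of jets.

**Lemma 3.1.** *Let $\gamma\in A$ be big for $R$, let $\kappa=\dim P_\gamma$, and let $\mathfrak m\subset R$ be the ideal of a $\gamma$-semistable point $z$. Then there are an integer $r\ge2$ and a constant $c>0$ such that, for all large $q$, the image of $R_{qr\gamma-\beta_R}$ in $R/\mathfrak m^q$ has dimension at least $cq^\kappa$.*

**Proof.** Rational points are dense in every face of $P_\gamma$. So for a sufficiently divisible $r\ge2$, the space $R_{r\gamma}$ contains a monomial $G$ with $G(z)\ne0$, a monomial of the form $G'\prod_{j\in E}x_j$, and monomials $G_0,\dots,G_\kappa$ with affinely independent exponents. Let $D\ge1$ bound their ordinary degrees, and put $u=\lfloor q/D\rfloor-2$.

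The monomials $G'G_0^{b_0}\cdots G_\kappa^{b_\kappa}$ with $\sum_i b_i=u$ span a space $V$ of dimension $\binom{u+\kappa}{\kappa}$. They have ordinary degree less than $q$, so $V\cap\mathfrak m^q=0$. Since $G$ is a unit modulo $\mathfrak m^q$, the subspace $G^{q-u-1}V\subset R_{qr\gamma-\beta_R}$ also injects into $R/\mathfrak m^q$. $\diamond$

In the next proposition, $R$ is $S$ or $S/\langle x_j\rangle$, and polytopes are formed with respect to $R$. Note that the ideal of $R$ attached to $C$ is $\mathfrak b_CR$. Call $J$ *small* if $\alpha_J$ is not big for $R$, and put $e(J)=|J|-\dim P_J$. A nonempty small set $J_0$ is *extremal* if $e(J)<e(J_0)$ for every small $J\supsetneq J_0$. Every nonempty small $J$ lies in an extremal $J_0$ with $e(J_0)\ge e(J)$: among the small sets containing $J$, take a maximal one on which $e$ is largest.

**Proposition 3.2.** *Assume that $F$ has no hidden zeros, that the $\alpha_i$ are effective for $R$, and that $\alpha(\mathbf 1)$ is big for $R$. Assume also that $\mathrm{res}_{\mathfrak b_\chi}$ is nonzero on $H^{\nu+1}(F;R)_{-\beta_R}$ for every $\chi\in C$. If $J_0$ is extremal, then there are $r\ge2$ and $c>0$ such that for all large $q$,*
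$$\dim H^{\nu+1+e(J_0)}(F^{q\mathbf 1};R)_{q(r-1)\alpha_{J_0}-\beta_R}\ge c\,q^{\dim P_{J_0}}.$$

**Proof.** We first find a semistable zero of $F_{J_0}$. Every $J\subset J_0$ is small, so $R_{\alpha_J-\beta_R}=0$. Thus $K(F_{J_0};R)$ vanishes in degree $-\beta_R$. Let $\chi\in C$. If $F_{J_0}$ had no $\chi$-semistable common zero in $\mathrm{Spec}\,R$, then $K_{\mathfrak b_\chi}(F_{J_0};R)$ would be acyclic in this degree. But $\mathrm{res}_{\mathfrak b_\chi}$ factors through its cohomology and is nonzero. So $F_{J_0}$ has such a zero for every $\chi\in C$. The classes $\chi$ for which $F_{J_0}$ has a $\chi$-semistable zero form a finite union of closed cones. Hence $F_{J_0}$ also has an $\alpha_{J_0}$-semistable zero.

Put $W=W_{\alpha_{J_0}}$. The class $\alpha_{J_0}$ is big for $R^W$, with the same polytope. For $i\in J_0$ we have $W\subset W_{\alpha_i}$, so the image of $F_i$ in $R$ lies in $R^W$. The zero just found therefore projects to an $\alpha_{J_0}$-semistable zero of $F_{J_0}$ in $\mathrm{Spec}\,R^W$. By Lemma 3.1, there are $r\ge 2$ and $c>0$ such that for large $q$,
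$$\dim\big(R^W/\langle F_i^q:i\in J_0\rangle\big)_{qr\alpha_{J_0}-\beta^W}\ge c\,q^{\dim P_{J_0}}.\tag{3.3}$$

It remains to identify the space in (3.3) with the one in the statement. Let $G=F^{q\mathbf 1}$ and $t_0=\nu+1+e(J_0)$. Consider (2.2) for $G$ and $\mathfrak b_C$ in degree $q(r-1)\alpha_{J_0}-\beta_R$. It converges to the Koszul cohomology of $G$, because there are no hidden zeros. The term indexed by $J$ is given by Theorem 1.3 for the class $q(r-1)\alpha_{J_0}+q\alpha_J$, whose coefficient vector has support $J_0\cup J$. So this term vanishes unless $J_0\cup J$ is small, and in that case its total degree is
$$\nu+1+|J|-\dim P_{J_0\cup J}\ \le\ \nu+1+e(J_0\cup J)\ \le\ t_0.$$
Since $J_0$ is extremal, equality holds throughout only for $J=J_0$.

The kernel of $K_{\mathfrak b_C}(G;R)\to K_{\mathfrak b_C}(G_{J_0};R)$ involves only the $J\not\subset J_0$. It therefore has no cohomology in total degree $\ge t_0$, and the projection is an isomorphism on $H^{t_0}$. For $G_{J_0}$, all the classes involved have the same set $W$. By Theorem 1.3 (ii), its spectral sequence has a single row, which is the Koszul complex of $G_{J_0}$ on $R^W$. Total degree $t_0$ is the last position in this row, and the cohomology there is the space in (3.3). $\diamond$

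**Proof of Theorem 0.2.** The Global Transformation Law [CCD, Theorem 0.1], applied to a diagonal matrix, gives
$$\mathrm{Res}_{F^k}(F_0^{k_0-1}\cdots F_n^{k_n-1}H)=\mathrm{Res}_F(H).\tag{3.4}$$
Hence $h_F\ge1$. Also $S_\rho\ne0$, so $\alpha(\mathbf 1)$ is big. The maximum in the theorem is nondecreasing in $q$, so it suffices to prove the lower bound along the multiples of one vector $k$. For the upper bounds we use the following estimate: if $0\le l\le q\mathbf 1$ has support $J$, then $\dim S_{\alpha(l)}=O(q^{\dim P_J})$. Indeed, the exponents lie in a box of side $O(q)$ and in an affine space of dimension $\dim P_J$.

Suppose that $F$ has an $\alpha(k)$-semistable zero, with ideal $\mathfrak m$. Since $\langle F^{qrk}\rangle\subset\mathfrak m^q$, Lemma 3.1 gives $h_F(qrk)\ge cq^n$. The upper bound follows from $h_F(k)\le\dim S_{\alpha(k)}$.

Now suppose that there are no hidden zeros. By Lemma 2.3 (ii), Proposition 3.2 applies with $R=S$. The Koszul complex stops in degree $n+1$, so every extremal set has $e(J_0)\le0$. It follows that
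$$\dim P_J\ge\min(|J|,n)\quad\text{for all }J.\tag{3.5}$$
Proposition 2.4, applied to $F^k$, now gives the upper bound. If $d>0$, choose $J_0$ with $|J_0|=\dim P_{J_0}=d$. It is extremal, by (3.5) and the maximality of $d$. Put $k=\mathbf 1+(r-1)\mathbf 1_{J_0}$. Since $\langle F^{qk}\rangle\subset\langle F^{q\mathbf 1}\rangle$, Proposition 3.2 gives
$$h_F(qk)\ge\dim(S/\langle F^{q\mathbf 1}\rangle)_{\rho(qk)}\ge cq^d.\qquad\diamond$$

**Proof of Theorem 0.1.** We saw in §2 that (d) implies (a).

Assume (a), and choose $H$ with $\mathrm{Res}_F(H)=1$. Given a nonzero $l\ge0$, put $k=l+\mathbf 1$. By (3.4), the space $S_{\rho+\alpha(l)}=S_{\rho(k)}$ is spanned by $F_0^{l_0}\cdots F_n^{l_n}H$ and $\langle F^k\rangle_{\rho(k)}$. Both lie in $\langle F\rangle$, which gives (b).

Assume (b). The module $S/\langle F^k\rangle$ has a filtration whose factors are quotients of $(S/\langle F\rangle)(-\alpha(l))$, one for each $0\le l\le k-\mathbf 1$. In degree $\rho(k)$ only $l=k-\mathbf 1$ contributes. So $h_F(k)\le1$, which gives (c).

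Finally, (c) forces $d=0$ in Theorem 0.2. Then there are no hidden zeros, (3.5) holds, and no nonempty $J$ has $\dim P_J=|J|<n$. This is (d). $\diamond$

## §4. The Degrees Adjacent to the Critical Degree

This section contains the proof of Theorem 0.3. Put $\bar S=S/\langle x_j\rangle$, $\delta=\deg x_j$ and $\bar\beta=\beta-\delta$. The face $\bar P_J=P_J\cap\{a_j=0\}$ is the polytope of $\alpha_J$ for $\bar S$. Both directions use the exact sequence
$$0\longrightarrow S(-\delta)\xrightarrow{\ x_j\ }S\longrightarrow\bar S\longrightarrow0.\tag{4.1}$$

Assume first the condition on the faces. Then the $\alpha_i$ are effective for $\bar S$. The condition is inherited by $F^k$, so we may take $k=\mathbf 1$. If $|J|\ge n$, then $P_J$ has dimension $n$ and $\bar P_J$ is a facet with inner normal $\eta_j$. No other coordinate vanishes on this facet, because the $\eta_i$ span distinct rays. Hence $\alpha_J$ is big for $\bar S$. In particular, $C$ is admissible for $\bar S$.

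Write $\mathfrak b=\mathfrak b_C$. By (2.2), $(S/\langle F\rangle)_{\rho+\delta}$ vanishes provided that, for every $J$ and $t=n+1-|J|$, the middle term of
$$H^t_{\mathfrak b}(S)_{\alpha_J-\beta}\xrightarrow{\ x_j\ }H^t_{\mathfrak b}(S)_{\alpha_J-\bar\beta}\longrightarrow H^t_{\mathfrak b}(\bar S)_{\alpha_J-\bar\beta}$$
vanishes. By Theorem 1.3, the right-hand term is zero unless $\alpha_J$ is not big for $\bar S$ and $\dim\bar P_J=|J|-1$. The first condition forces $|J|\le n-1$, and then the second is excluded by hypothesis. The left-hand term is zero unless $\dim P_J=|J|<n$, which by (d) means $J=\emptyset$.

For $J=\emptyset$, the left-hand term is spanned by the image of $\xi$, and we must show that $x_j$ kills it. By (1.2), it is enough to show that $\phi$ is null-homotopic on the subcomplex of $\mathcal D_C$ obtained by deleting $j$. This holds if its image misses the ray through $\eta_j$. Suppose instead that $\eta_j=\sum_{i\in T}w_i\eta_i$, where $j\notin T\in\mathcal D_C$ and all $w_i>0$. Choose $\chi\in C$ and $y\in P_\chi$ vanishing on $T$. Since $\chi$ is big for $\bar S$, there is $y'\in P_\chi$ whose only zero coordinate is the $j$-th. As $y'-y\in L$, we get
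$$-y_j=\sum_{i\in T}w_iy'_i>0,$$
which is impossible. This proves sufficiency.

Conversely, assume that $S_{\rho(k)+\delta}\subset\langle F^k\rangle$ for all $k>0$. We verify the hypotheses of Proposition 3.2 for $\bar S$. A class $H\in H^{n+1}(F;S)_{-\beta}$ with nonzero residue is killed by $x_j$. By (4.1), $H=\partial g$ for some $g\in H^n(F;\bar S)_{-\bar\beta}$. For $\chi\in C$, Lemma 2.3 (ii) gives
$$\partial\,\mathrm{res}_{\mathfrak b_\chi}(g)=\pm\,\mathrm{res}_{\mathfrak b_\chi}(H)\ne0.$$
So $\mathrm{res}_{\mathfrak b_\chi}(g)$ is a nonzero element of $H^n_{\mathfrak b_\chi}(\bar S)$. Since $n\ge1$, this forces $\mathfrak b_\chi\bar S\ne0$, which means that $\chi$ is effective for $\bar S$. Passing to the closure of $C$, every $\alpha_i$ is effective for $\bar S$. Since $g\ne0$, we have $\bar S_{\alpha_J-\bar\beta}\ne0$ for some $J$. Then $\alpha_J$ is big for $\bar S$, and so is $\alpha(\mathbf 1)$.

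Thus Proposition 3.2 applies with $\nu=n-1$. Suppose that some extremal $J_0$ has $e(J_0)\ge1$. Then $e(J_0)=1$, because the Koszul complex stops in degree $n+1$. The proposition now says that for large $q$, the ring $\bar S/\langle F^{q\mathbf 1}\rangle$ is nonzero in degree $\rho(k)+\delta$, where $k=q\mathbf 1+q(r-1)\mathbf 1_{J_0}$. This contradicts
$$S_{\rho(k)+\delta}\subset\langle F^k\rangle\subset\langle F^{q\mathbf 1}\rangle.$$
Hence $\dim\bar P_J\ge|J|$ for every $J$ that is small for $\bar S$, while $\dim\bar P_J=n-1$ for every other $J$. This completes the proof of Theorem 0.3. $\diamond$

## §5. Systems in the Irrelevant Ideal

We now turn to Theorem 0.4. For a system in $B$, the criterion of Theorem 0.1 depends only on the degrees.

**Proposition 5.1.** *Let $F$ be a system in $B$. If $\mathcal D_C\subset\mathcal D_\Sigma$, then every $\mathrm{Res}_{F^k}$ is an isomorphism and $x_jS_\rho\subset\langle F\rangle$ for all $j$. Otherwise $h_F$ is unbounded.*

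**Proof.** Each generator of $B$ has big degree, by the proof of Lemma 1.4. So all the $\alpha_i$ are big, and $\mathrm{Res}_F\ne0$ by Proposition 2.4. The set of common zeros of $F$ is exactly $V(B)$. Hence $F$ has no hidden zeros if and only if $\mathfrak b_C\subset B$. Theorem 0.1 now gives everything except the claim about $x_jS_\rho$.

For this claim it suffices to find a class of nonzero residue that is killed by all the variables. Let $\xi_B\in H^{n+1}_B(S)$ be the image of $\xi$. It has multidegree $-\mathbf 1$. It is killed by $x_j$, because the image under $\phi$ of $\mathcal D_\Sigma$ with $j$ deleted misses the ray through $\eta_j$. By [M, Theorem 1.1], $\mathrm{Ext}^{n+1}_S(S/B,S)$ maps isomorphically onto the part of $H^{n+1}_B(S)$ of multidegree $\ge-\mathbf 1$. Since the $F_i$ lie in $B$, the complex $\mathrm{Hom}(S/B,\mathcal I)$ is a subcomplex of $K_B(F;S)$, placed in Koszul degree zero. Thus $\xi_B=\varepsilon(u)$ for a class $u$ killed by all the variables, and $\iota(u)$ is the required class. $\diamond$

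**Proof of Theorem 0.4 (ii).** Nef degrees give $\mathcal D_C\subset\mathcal D_\Sigma$, by Lemma 2.5. Conversely, assume this inclusion, and let $\chi\in C$ be rational. If $T$ is the set of zero coordinates of a vertex of $P_\chi$, then the $\eta_j$, $j\in T$, generate its $n$-dimensional normal cone. They lie in a simplicial cone of $\Sigma$, so they are exactly the rays of a maximal cone. The normal cones cover $N_{\mathbf R}$, so every maximal cone occurs in this way. Thus $\chi$ is $\mathbf Q$-ample, $X$ is projective, and the $\alpha_i\in\overline C$ are nef. Now apply Proposition 5.1. $\diamond$

For part (i), we consider the following property of a polytope $P$ in its affine hull:

$(*)$ *Whenever a collection of facet hyperplanes of $P$ meets in a single point, that point lies in $P$.*

The next lemma is a polytope version of Brylawski's description [Br] of the matroids with beta invariant one.

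**Lemma 5.2.** *A polytope satisfies $(*)$ if and only if it is series-parallel.*

**Proof.** A point satisfies $(*)$, and a product satisfies $(*)$ exactly when both factors do. The same is true for joins. To see this, write $P=\widehat P\cap\{\ell=1\}$, where $\widehat P$ is the cone over $P$. Then $(*)$ says that every line which is an intersection of facet hyperplanes of $\widehat P$ either lies in $\ker\ell$ or meets $P$. The cone over a join is the product of the two cones, and each such line lies in one factor and is a line of the same kind there.

By induction, it remains to show that a polytope $P$ of positive dimension satisfying $(*)$ is a product or a join of polytopes of smaller dimension. A bounded region of the arrangement of facet hyperplanes is the convex hull of its vertices. By $(*)$, $P$ is therefore the only bounded region.

Let $\mathcal M$ be the matroid formed by $\ell$ and the facet functionals of $\widehat P$. By Zaslavsky's theorem [Z, Theorem D], the number of bounded regions is Crapo's beta invariant $b(\mathcal M)$. By [Cr], this invariant is a nonnegative integer, and for a matroid with at least two elements it vanishes exactly when the matroid is disconnected. It also satisfies
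$$b(\mathcal M)=b(\mathcal M\setminus\ell)+b(\mathcal M/\ell)$$
when $\ell$ is neither a loop nor a coloop. That is the case here, since $\ell\ne0$ and the facet functionals span.

As $b(\mathcal M)=1$, one of the two minors is disconnected. If it is $\mathcal M/\ell$, then the facet normals of $P$ lie in two complementary nonzero subspaces, and $P$ is a product. If it is $\mathcal M\setminus\ell$, then $\widehat P$ is a product of two nonzero cones, and $P$ is a join. $\diamond$

**Proof of Theorem 0.4 (i).** We may assume that $P=P_\alpha$ with $\alpha$ very ample. Then $T\in\mathcal D_\Sigma$ exactly when some point of $P$ vanishes on $T$. We first show that $(*)$ is equivalent to $\mathcal D^*=\mathcal D_\Sigma$.

Linearly independent sets of rays lie in $\mathcal D^*$ by Lemma 1.4, so the equality implies $(*)$. Conversely, $(*)$ puts every independent set in $\mathcal D_\Sigma$, since such a set extends to a basis. Let $T\in\mathcal D^*$. Choose a maximal independent subset $T_0\subset T$ and a point $y\in P$ vanishing on $T_0$. For $j\in T-T_0$, write $\eta_j=\sum_{i\in T_0}c_i\eta_i$. By Lemma 1.4, some $c_{i_0}$ is positive. Exchanging $i_0$ for $j$ gives another independent set, on which some $y'\in P$ vanishes. Since $y'-y\in L$, we get $-y_j=c_{i_0}y'_{i_0}\ge0$. Hence $y$ vanishes on all of $T$, and $T\in\mathcal D_\Sigma$.

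If $P$ is series-parallel, then $\mathcal D_C\subset\mathcal D^*=\mathcal D_\Sigma$ for every system in $B$, and Proposition 5.1 applies.

If it is not, choose $T\in\mathcal D^*-\mathcal D_\Sigma$. Let $F_1,\dots,F_n\in S_\alpha\subset B$ be general. They have no common zero on the toric boundary, which has dimension $n-1$. Let $x^a$ be a monomial of degree $n\alpha$, and let $m\in M$ be positive on the rays in $T$. For integers $q\gg q'\gg0$, all coordinates of
$$b=q(\mathbf 1-\mathbf 1_T)+q'(\langle m,\eta_j\rangle)_j-a$$
are positive. With $F_0=x^b$ we obtain a system in $B$. Its class $\alpha(\mathbf 1)$ is the degree of $q(\mathbf 1-\mathbf 1_T)$, so $T\in\mathcal D_C$. By Proposition 5.1, $h_F$ is unbounded, and all the $F^k$ are systems in $B$. $\diamond$

For the last assertion of Theorem 0.4, note that $P$ is simple when $X$ is simplicial. The factors of a simple product are simple. A join is simple only if both parts are simplices, and then it is itself a simplex. So the simple series-parallel polytopes are the products of simplices.

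## §6. Examples and the Case of a Single System

We close with examples which lie outside the nef case, and with the proof of Theorem 0.5.

**Examples 6.1.** (i) Grade $S=\mathbf C[x,y,z,t,w]$ by $\deg x=\deg y=(1,0)$, $\deg z=\deg t=(0,1)$ and $\deg w=(1,1)$. This is the coordinate ring of the quadric cone over $\mathbf P^1\times\mathbf P^1$ and of its two small resolutions. The polytope of the cone is a pyramid over a square. It is series-parallel, so the conjecture of [CCD] extends to this non-simplicial variety.

Let $F_0=w$, and let $F_1,F_2,F_3$ be general forms in $x,y,z,t$ of bidegrees $(2,1)$, $(1,2)$, $(1,1)$. The common zeros satisfy $w=x=y=0$ or $w=z=t=0$, so none is hidden. Theorem 0.1 applies on all three varieties, although $(2,1)$ and $(1,2)$ are not both nef on any of them.

(ii) Following [Fu], take the fan over the faces of the cube with vertices $(\pm1,\pm1,\pm1)$, and move $(1,1,1)$ to a nearby rational point $t=(t_1,t_2,t_3)$ whose coordinates are not all equal. Then $\mathrm{Pic}(X)=0$. Indeed, modulo linear functions, a piecewise linear function takes a single value $\lambda$ on the seven unmoved vertices. Its value at $t$ is then $\lambda t_1=\lambda t_2=\lambda t_3$, so $\lambda=0$.

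For $i=1,2,3$, consider the polytope defined by $\langle m,v\rangle\ge-1$ for the seven unmoved vertices $v$, together with $\langle m,t\rangle\ge-t_i$. Let $\alpha_i$ be the class of a sufficiently divisible multiple, and let $\alpha_0=\alpha_1$. These polytopes are small perturbations of the octahedron. Its twelve edges persist, so each $\alpha_i$ is base point free away from the six fixed points. The points $e_1,e_2,e_3,-e_i$ are vertices of the $i$-th polytope, each with four tight inequalities. So at each fixed point, some $\alpha_i$ has a nonvanishing section. Hence general $F_i\in S_{\alpha_i}$ form a system.

Every $P_\chi$, $\chi\in C$, is up to scale a small perturbation of the octahedron. So the inequalities that are tight at any one of its points belong to a single cone of $\Sigma$. Thus $\mathfrak b_C\subset B$, and $F$ has no hidden zeros. All eight inequalities define facets of each $P_J$, $J\ne\emptyset$. By Theorems 0.1 and 0.3, both parts of the Residue Isomorphism Theorem hold for $F$.

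**Proof of Theorem 0.5.** Put $c=n-p$ and $a=\sum_id_i-p-e\ge1$. Let $X$ be the $\mathbf P^c$-bundle over $\mathbf P^p$ with variables $u_0,\dots,u_p,v_1,\dots,v_c,w$, where
$$\deg u_i=(1,0),\qquad\deg v_j=(-a,1),\qquad\deg w=(0,1).$$
Then $B=\langle u\rangle\cap\langle v,w\rangle$ and $\beta=(p+1-ac,\,c+1)$. Set
$$F_0=u_0v_1^{c+1},\qquad F_i=w\,g_i(u)+\sum_{j=1}^cv_j\,b_{ij}(u)\quad(1\le i\le n),$$
where $b_{ij}$ is a general form of degree $d_i+a$. These polynomials lie in $B$. They have no common zero on $\{v=0\}\simeq\mathbf P^p$. At any other point of $X$, the equations $F_1=\dots=F_n=0$ impose $n$ independent conditions on the $b_{ij}$. Since $\{F_0=0\}$ has dimension $n-1$, $F$ is a system.

We use (2.2) with $\mathfrak a=B$ in degree $-\beta$. The complex $\mathcal D_\Sigma$ is the join of the boundaries of two simplices. By (1.2), $H^*_B(S)$ has a basis indexed by the Laurent monomials whose negative exponents are those of all the $u_i$, or those of $w$ and all the $v_j$, or those of all the variables. The last two kinds have second degree at most $-c-1$, so they can occur only for $J=\emptyset$. The set $J=\emptyset$ contributes just the line $E_1^{0,n+1}$.

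A monomial of the first kind lies in $H^{p+1}_B(S)$. If it has degree $\mu$ in the $v_j$, then its first degree is at most $-p-1-a\mu$. For $J'\subset\{1,\dots,n\}$, put $d_{J'}=\sum_{i\in J'}d_i$. The first degree of $\alpha_{J'}-\beta$ is $d_{J'}+ac-p-1$, which is too large. For $J=\{0\}\cup J'$ we have
$$\alpha_J-\beta=(d_{J'}-a-p,\ |J'|),$$
which forces $\mu=0$. So the rest of $E_1$ is a single row. Up to powers of $w$ and a shift by one position, it is the Koszul complex of $g=(g_1,\dots,g_n)$ on $H^{p+1}_{\langle u\rangle}(\mathbf C[u])$, in degree $-a-p$.

Since $\sqrt{\langle g\rangle}=\langle u\rangle$, the analogue of (2.2) for $\mathbf C[u]$ shows that this row has cohomology $H^{t-1}(g;\mathbf C[u])_{-a-p}$ in total degree $t$. For $t=n+1$ this is $(\mathbf C[u]/\langle g\rangle)_e$, and no further differential enters or leaves that position. It is therefore the kernel of the edge map, which is $\ker\mathrm{Res}_F$ by Lemma 2.3 (i). $\diamond$

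**Remarks 6.2.** (i) Take $n=3$, $p=1$ and $d_i=e=2$. The residue is an isomorphism for $g=(u_0^2,u_1^2,u_0u_1)$, and it is not for $g=(u_0^2,u_1^2,u_0^2)$. The two systems have the same degrees and the same common zeros in $\mathbf C^s$.

(ii) The computation of the kernel used only the degree of $F_0$ and the absence of common zeros. So a formula for the codimension of general systems of arbitrary degrees would determine the Hilbert function of general forms, which is the subject of Fröberg's conjecture [Fr].
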